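# The Order of Correlations Needed to Learn an Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair correlations determine an Ising model, but recovering the model from them is intractable in general. Recovering it from whole configurations is easy. This paper studies the least order $k^*$ of correlations from which a zero-field model can be learned in polynomial time, assuming $\mathrm{NP}\ne\mathrm{RP}$. For maximum degree $\Delta$ and low temperature, $k^*$ is about $\Delta/2$, and we find its exact value unless $\Delta\equiv3\pmod 4$. For every width above an absolute constant we determine $k^*$ up to constant factors, jointly in the width, the degree and the accuracy $\varepsilon$. Without a degree bound there is a transition at width one. Below it pairs suffice, and above it $k^*\sim\log(1/\varepsilon)/(2\log\log(1/\varepsilon))$. The lower bounds use frozen ferromagnetic blocks, as do those of Neykov and Liu. We hide an edge by a cancellation that is exact up to a prescribed order.

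## 1. Introduction

A zero-field Ising model on $n$ spins is the distribution
$$P_J(x)\propto\exp\Big(\sum_{u<v}J_{uv}x_ux_v\Big),\qquad x\in\{\pm1\}^n .$$
Its graph consists of the pairs with $J_{uv}\neq0$, and its *width* is $\max_u\sum_v|J_{uv}|$. Writing $x_Q=\prod_{u\in Q}x_u$, we call $\mathbb E x_Q$ a correlation of *order* $|Q|$.

The correlations of order two determine $J$. However, passing from sufficient statistics to parameters is computationally hard in general [4, 15]. Given whole configurations, models of bounded width can be learned in polynomial time [3, 13, 22]. Between these extremes lies the question raised by Jayakumar, Shukla, Vuffray, Lokhov and Misra [11]: which order of correlations is sufficient for efficient learning? They show that an order linear in the width and logarithmic in the inverse accuracy is enough. We know of no earlier lower bound beyond order two.

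Fix constants $\lambda,\varepsilon>0$ and $\Delta\le\infty$. A *$k$-table with tolerance $\zeta$* lists all correlations of order at most $k$, each with an arbitrary error of at most $\zeta$. Call order $k$ *sufficient* if there are a constant $C$ and a randomized polynomial-time algorithm with the following guarantee. For all large $n$, all models of width at most $\lambda$ and degree at most $\Delta$, and all $k$-tables with tolerance $n^{-C}$, the algorithm estimates all the $J_{uv}$ within $\varepsilon$ with probability at least $2/3$.

Let $k^*=k^*(\lambda,\Delta,\varepsilon)$ be the least sufficient order. Odd correlations vanish, so $k^*$ is even. We prove the following three results, whose lower bounds assume $\mathrm{NP}\ne\mathrm{RP}$.

**Degree.** If $4\le\Delta<\infty$, $\lambda\ge3\Delta^2$ and $\varepsilon\le1/4$, then
$$2\lfloor\Delta/4\rfloor+2\ \le\ k^*\ \le\ 2\lfloor(\Delta+1)/4\rfloor+2. \tag{1}$$
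The two sides agree unless $\Delta\equiv3\pmod4$. The upper bound holds for all $\lambda$ and $\varepsilon$.

**Width.** If $\lambda\ge32$, $4\le\Delta\le\infty$ and $\varepsilon\le1/4$, then
$$k^*\asymp\min\Big\{\Delta,\ \lambda+\frac{\log(1/\varepsilon)}{\log\big(e+\lambda^{-1}\log(1/\varepsilon)\big)}\Big\}. \tag{2}$$

**Accuracy.** Let $\Delta=\infty$. If $\lambda<1$, then $k^*\le2$ for every $\varepsilon$. For each fixed $\lambda>1$,
$$k^*=\Big(\frac12+o(1)\Big)\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\qquad\text{as }\varepsilon\to0. \tag{3}$$

### 1.1 Summary of Contributions

The first contribution is a general lower bound (Theorem 2.2). It shares the use of frozen blocks with a construction in Neykov and Liu's study of graph property testing [16, Section 4.1]. They chain together cliques that freeze at low temperature, and attach signed interactions whose effects nearly cancel, so that edges become hard to see. They also use Dobrushin's comparison theorem to decouple distant modifications of a model.

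We likewise attach interactions at distant sites of frozen blocks, so that an indirect interaction offsets one chosen edge in all correlations of order at most $k$. Which indirect interaction is present depends on whether a Boolean formula is satisfiable.

The second contribution is two exact cancellation schemes (Propositions 2.3 and 2.4). One hides an edge of constant strength, and the other gives the constant in (3).

The third contribution is a set of matching algorithms. The interaction screening equations of [22] remain valid after multiplication by an even function. A suitable choice of this function halves the order that is needed.

### 1.2 Related Work

The closest work is [11], which approximates the screening equations by polynomials. The width-dependent upper bound in (2) is that method with a careful Taylor remainder, and we claim little for it. The lower bounds, and the upper bounds in (1) and (3), are new to our knowledge. For comparison with (1), the joint law of a spin and its neighbors involves $\Delta+1$ spins; see [5] for algorithms based on such local laws. The case $\lambda<1$ is folklore.

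Hardness results for other tasks include identity testing [2] and learning to sample [18]. Blocks with nearly independent ports go back to Sly [19], and Curie–Weiss blocks near the critical point appear in [8]. The use of multiparty computation to hide a witness from a few probes is due to Ishai, Sahai and Wagner [10] and Ishai, Kushilevitz, Ostrovsky and Sahai [9]. We also use Smolyak's combination formula [20], van den Berg's swapping argument [21], Zinkevich's analysis of projected gradient steps [23], and the standard duality between matching moments and approximation.

### 1.3 Notation

Logarithms are natural, and $\asymp$ denotes equality up to absolute constant factors. Constants in $O(\cdot)$, and unspecified constants $c,C$, may depend on fixed parameters but not on the size of the instance. The norm of a signed measure is the sum of the absolute values of its masses. A ferromagnet is a model with $J\ge0$.

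### 1.4 Organization

Section 2 states the lower bounds and applies them to (1)–(3). Section 3 gives the algorithms. Section 4 proves the general results of Section 2, and Section 5 lists what remains open. Appendix A collects quoted results, and Appendix B constructs the blocks.

## 2. Lower Bounds

### 2.1 General Results

Consider two spins $s,t$, each with $m$ further neighbors. We want to trade an edge between $s$ and $t$ for a change in the law of those neighbors.

**Definition 2.1 (Cancelling Pair).** Let $a,\theta>0$ with $e^{2a}$ rational. Let $W_0,W_1$ be distributions with rational masses on $\{\pm1\}^m\times\{\pm1\}^m$. For $b\in\{0,1\}$ put
$$P_b(s,t,z,z')\propto W_b(z,z')\exp\Big(as\sum_iz_i+at\sum_iz_i'+b\,\theta st\Big).$$
The pair $W_0,W_1$ is *$k$-cancelling with parameters $(m,a,\theta)$* if any $k$ or fewer of
$$(s,z_1),\dots,(s,z_m),\ (t,z_1'),\dots,(t,z_m')$$
have the same joint law under $P_0$ and $P_1$.

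The distributions $W_b$ need not be Ising models. The next theorem shows that they can nevertheless be used.

**Theorem 2.2 (General Lower Bound).** Assume $\mathrm{NP}\ne\mathrm{RP}$. Suppose there is a $k$-cancelling pair with parameters $(m,a,\theta)$, where $\theta>2\varepsilon$. Then $k^*(\lambda,\Delta,\varepsilon)>k$ in each of the following cases:

- (i) $\Delta\ge\max\{4,m+1\}$ and $\lambda\ge\max\{5a+16,\ 2am+\theta\}$;
- (ii) $\Delta=\infty$, $\lambda>1$, $\theta\le1/2$ and $am\le c_\lambda$, where $c_\lambda>0$ depends only on $\lambda$.

The proof shows that it is hard even to decide whether one specified edge is present, when the rest of the graph is known. In the next two statements, $k\ge1$, $a>0$ and $e^{2a}$ is rational.

**Proposition 2.3 (Strong Cancellation).** Let $2k-1\le m\le3k-2$ and $a(m-2k+2)\ge2k$. Then there is a $k$-cancelling pair with $\theta=\frac12\log\frac{65}{16}\in(0.7,0.71)$.

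**Proposition 2.4 (Weak Cancellation).** Let $m=4k+1$. Then there is a $k$-cancelling pair with
$$\tanh\theta=\frac{(\tanh a)^{2k+2}}{2(k+1)(m+1)^2}.$$

### 2.2 Examples

Throughout this subsection we assume $\mathrm{NP}\ne\mathrm{RP}$ and choose $a$ so that $e^{2a}$ is rational.

**Example 2.5 (Degree).** The lower bound in (1) holds.

*Proof.* Apply Proposition 2.3 with $k=\lfloor\Delta/2\rfloor$, $m=2k-1$ and $a\in[2k,2k+1]$. Then $m+1\le\Delta$, and both $5a+16$ and $2am+\theta$ are at most $3\Delta^2$. Theorem 2.2(i) gives $k^*>\lfloor\Delta/2\rfloor$. Since $k^*$ is even, the bound follows. ∎

**Example 2.6 (Width).** The lower bound in (2) holds.

*Proof.* First take $k=\lfloor\min\{\Delta/3,\lambda/18\}\rfloor\ge1$, $m=3k-2$ and $a\in[2,3]$. Proposition 2.3 and Theorem 2.2(i) give
$$k^*\ge\min\{\Delta,\lambda\}/18. \tag{4}$$
Put $\mathcal L=\log(1/\varepsilon)$ and $K=\mathcal L/\log(e+\mathcal L/\lambda)$. It remains to show that $k^*$ is at least a constant multiple of $\min\{\Delta,K\}$. Let $k=\lfloor\min\{\Delta,K\}/100\rfloor$. If $k<\lambda$, the claim follows from (4).

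If $k\ge\lambda$, use Proposition 2.4 with $a\in[\lambda/(24k),\lambda/(12k)]$. Condition (i) of Theorem 2.2 holds. Since $\tanh a\ge a/2$ and $k\ge32$,
$$\theta\ge\big(\lambda/(96k)\big)^{4k}\ge e^{-4k\log(e+\mathcal L/\lambda)}\ge\varepsilon^{1/25}>2\varepsilon .$$
Hence $k^*>k$. ∎

**Example 2.7 (Accuracy).** The lower bound in (3) holds.

*Proof.* Use Proposition 2.4 with $a\in[c_\lambda/(2m),c_\lambda/m]$. Then $\theta\le1/2$ and $\log(1/\theta)=(2+o(1))k\log k$. By Theorem 2.2(ii), $k^*>k$ whenever this quantity is below $\log(1/(2\varepsilon))$. ∎

## 3. Screening with Low Order Correlations

### 3.1 General Screening Algorithm

We learn each row of $J$ separately. Fix a spin $u$, and put $y_j=x_ux_j$ and $w^*_j=J_{uj}$ for $j\ne u$. For $w$ in the ball $B=\{\|w\|_1\le\lambda\}$ write $h_w=\langle w,y\rangle$, and let $h^*=h_{w^*}$.

A monomial $y_S$ equals $x_S$ if $|S|$ is even and $x_{S\cup\{u\}}$ if $|S|$ is odd. So the mean of a polynomial of degree $d$ in $y$ is a combination of correlations of order at most $2\lceil d/2\rceil$.

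**Lemma 3.1 (Screening).** Let $w\in B$. Suppose $|F-\varphi e^{-h_w}|\le\delta$ pointwise, where $\varphi(y)=\varphi(-y)\ge1/2$. Then $G=\mathbb E[yF(y)]$ satisfies
$$\langle G,w^*-w\rangle\ge\tfrac14e^{-3\lambda}\|w-w^*\|_\infty^2-e^\lambda\delta^2 .$$
If $\delta=0$ and $w=w^*$, then $G=0$.

*Proof.* Let $D=h^*-h_w$. Flipping $x_u$ sends $y$ to $-y$. Given the other spins, these two values have probabilities $e^{\pm h^*}/(2\cosh h^*)$. Therefore
$$\mathbb E[y\,\varphi e^{-h_w}]=\mathbb E\big[y\,\varphi\sinh(D)/\cosh h^*\big],$$
which proves the last claim. Taking the inner product with $w^*-w$ and using $D\sinh D\ge D^2$, we get
$$\langle G,w^*-w\rangle\ge\tfrac12e^{-\lambda}\mathbb ED^2-\delta\,\mathbb E|D|\ge\tfrac14e^{-\lambda}\mathbb ED^2-e^\lambda\delta^2 .$$
Each spin has conditional variance at least $e^{-2\lambda}$ given the others. Hence $\mathbb ED^2\ge e^{-2\lambda}(w_j-w_j^*)^2$ for every $j$. ∎

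**Algorithm 1 (Polynomial Screening).** The input is a table with tolerance $1/n$ and a fixed polynomial $f$ of degree $r$.

1. Set $w_1=0$.
2. For $i=1,\dots,n^3$, use the table to form an estimate $\hat G_i$ of $G_i=\mathbb E[yf(h_{w_i})]$. Let $w_{i+1}$ be the Euclidean projection of $w_i+n^{-2}\hat G_i$ onto $B$.
3. Return the average of $w_1,\dots,w_{n^3}$.

**Theorem 3.2 (Screening Sufficient Conditions).** Suppose that $|f(h)-\varphi(h)e^{-h}|\le\varepsilon e^{-2\lambda}/4$ on $[-\lambda,\lambda]$ for some even $\varphi\ge1/2$. Then order $r+2$ is sufficient, for every $\Delta$.

*Proof.* The absolute values of the coefficients of $f(h_w)$, as a polynomial in $y$, sum to $O(1)$. Thus $\|\hat G_i-G_i\|_\infty=O(1/n)$ and $\|\hat G_i\|_2^2=O(n)$. Projection does not increase the distance to $w^*$, so
$$\|w_{i+1}-w^*\|_2^2\le\|w_i-w^*\|_2^2-2n^{-2}\langle\hat G_i,w^*-w_i\rangle+O(n^{-3}).$$
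Sum over $i$ and use $\|w^*-w_i\|_1\le2\lambda$. The average of $\langle G_i,w^*-w_i\rangle$ is then at most $O(1/n)$. By Lemma 3.1, the average of $\|w_i-w^*\|_\infty^2$ is at most $\varepsilon^2/4+O(1/n)$. Convexity finishes the proof. ∎

### 3.2 Examples

**Example 3.3 (Degree).** The upper bound in (1) holds for all $\lambda$ and $\varepsilon$.

*Proof.* Let $A,A'$ be disjoint sets of size at most $\lceil\Delta/2\rceil$, and let $w\in B$ be supported on their union. Split $h_w=h_A+h_{A'}$ accordingly, and put
$$F=\cosh(h_A-h_{A'})\,e^{-h_w}=\tfrac12\big(e^{-2h_A}+e^{-2h_{A'}}\big).$$
The first expression shows that Lemma 3.1 applies with $\delta=0$. The second shows that $F$ has degree at most $\lceil\Delta/2\rceil$ on the cube. So $G=\mathbb E[yF]$ can be estimated within $O(1/n)$ from a table with tolerance $1/n$ and order
$$2\big\lceil(\lceil\Delta/2\rceil+1)/2\big\rceil=2\lfloor(\Delta+1)/4\rfloor+2 .$$

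Enumerate the $n^{O(\Delta)}$ triples $(A,A',w)$ in which the entries of $w$ are multiples of $1/n$. Return one that minimizes $\|\hat G\|_\infty$. Rounding $w^*$ toward zero gives a candidate with $\|G\|_\infty=O(1/n)$, so the minimizer has this property too. Lemma 3.1 then gives $\|w-w^*\|_\infty^2=O(1/n)$. ∎

**Example 3.4 (Width).** The upper bound in (2) holds.

*Proof.* Take $\varphi=1$, and let $f$ be the Taylor polynomial of $e^{-h}$ of degree $r-1$. Its error on $[-\lambda,\lambda]$ is at most $e^\lambda(e\lambda/r)^r$. In the notation of Example 2.6, let $r=\lceil C(\lambda+K)\rceil$ for a large absolute constant $C$. Then $\log(r/(e\lambda))\ge\frac12\log(e+\mathcal L/\lambda)$, so
$$r\log\big(r/(e\lambda)\big)\ge C(\lambda+\mathcal L)/2 .$$
Theorem 3.2 therefore applies. Example 3.3 supplies the term $\Delta$. ∎

**Example 3.5 (Accuracy).** The upper bound in (3) holds.

*Proof.* Let $f(h)=p_r(-2h)$, where $p_r$ is the Padé polynomial of Fact A.5. Let $\varphi$ be the even part of $f(h)e^h$. As $r\to\infty$, $\varphi\to1$ uniformly on $[-\lambda,\lambda]$. Moreover,
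$$|f(h)-\varphi(h)e^{-h}|=\tfrac12\big|p_r(-2h)-e^{-2h}p_r(2h)\big|\le\frac{(2\lambda)^{2r+1}e^{2\lambda}}{(2r)!}=e^{-(2+o(1))r\log r}.$$
Now apply Theorem 3.2. ∎

**Remark 3.6 (When Pairs Suffice).** Let $c(J)$ be the vector of pair correlations. For a model of width at most $\lambda$, conditioning twice as in Lemma 3.1 gives
$$\operatorname{Var}\Big(\sum_{u<v} D_{uv}x_ux_v\Big)\ge e^{-4\lambda}\max_{u,v}D_{uv}^2 .$$
This variance is the second derivative of the log partition function in direction $D$. Integrating along a segment gives
$$\langle c(J^*)-c(J),J^*-J\rangle\ge e^{-4\lambda}\max_{u,v}|J_{uv}-J^*_{uv}|^2 .$$
The projected iteration of Theorem 3.2, run on the convex set of models of width at most $\lambda$, therefore recovers $J^*$ in polynomially many steps. It needs a 2-table with tolerance $n^{-2}$, and estimates of $c(J)$ to the same accuracy.

For $\lambda<1$, Dobrushin's condition holds and Glauber dynamics supplies these estimates. If $\mathrm{NP}=\mathrm{RP}$, they are available for every $\lambda$, because approximate sampling can be done with an NP oracle [12]. So our complexity assumption is necessary.

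## 4. Proofs from Section 2

### 4.1 Cancelling Pairs

Put $h_j=a(2j-m)$ for $0\le j\le m$. We identify a distribution on $\{0,\dots,m\}$ with the exchangeable law on $\{\pm1\}^m$ in which $j$ is the number of plus signs. Given $j$, the probability of a prescribed pattern on $d$ coordinates is a polynomial in $j$ of degree $d$.

*Proof of Proposition 2.3.* Let $r=k-1$ and $e^{2\eta}=8$. We seek weights $V_+,V_-\ge0$, not both zero, such that for $s=\pm1$ and every polynomial $f$ of degree at most $r$,
$$\sum_jV_+(j)e^{s(h_j-\eta)}f(j)=\sum_jV_-(j)e^{s(h_j+\eta)}f(j). \tag{5}$$
Suppose there are none. By Fact A.4 there are polynomials $f,g$ of degree at most $r$ with
$$g(j)/8<e^{2h_j}f(j)<8g(j),\qquad 0\le j\le m .$$
In particular, $f$ and $g$ are positive at these points.

Lagrange interpolation at any $r+1$ of the points bounds $\max_jf(j)$ by $M$ times the largest value at the nodes, where
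$$M=\sum_{i=0}^r\frac{m^r}{i!(r-i)!}=\frac{(2m)^r}{r!}\le(8e)^r .$$
So $f$ is below $M^{-1}\max f$ at no more than $r$ points, and the same holds for $g$. Among the remaining points there are two at distance at least $m-2r$. Comparing $g/f$ at those two points gives
$$4a(m-2r)<\log64+2\log M<8k,$$
contrary to the hypothesis.

Thus (5) has a solution. It has a rational one, because each equation can be rescaled to have rational coefficients. The reflected weights $(V_-(m-j),V_+(m-j))$ also solve (5). Adding the two solutions and normalizing, we may assume that $V_\pm$ are probability distributions with $V_-(j)=V_+(m-j)$. Let $L_s(f)$ denote the common value in (5). By the symmetry, $L_+(1)=L_-(1)$.

Let $V=(V_++V_-)/2$, and define
$$W_0=\tfrac12(V_+\otimes V_++V_-\otimes V_-),\qquad W_1=V\otimes V .$$
Fix patterns on at most $r$ coordinates of $z$ and at most $r$ coordinates of $z'$, with polynomials $f$ and $g$. Together with the values $(s,t)$, they have unnormalized weights
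$$\cosh(\eta(s+t))\,L_s(f)L_t(g)\qquad\text{and}\qquad\cosh^2(\eta)\,e^{\theta st}L_s(f)L_t(g)$$
under $P_0$ and $P_1$. These are proportional, since $e^{2\theta}=\cosh2\eta$. This covers every choice of at most $k$ pairs that involves both $s$ and $t$.

Finally, sum out $(t,z')$. Since $L_+(1)=L_-(1)$, the law of $(s,z)$ is proportional to $V(z)e^{as\sum z_i}$ under both $P_0$ and $P_1$. The same argument applies to $(t,z')$. ∎

*Proof of Proposition 2.4.* Let $q=e^{2a}$, let $E$ be the shift $j\mapsto j+1$ acting on functions, and put
$$X=\frac{E-q^{-1}}{q-q^{-1}},\qquad Y=\frac{q-E}{q-q^{-1}},\qquad S_d=\sum_{i=0}^{2d+1}\operatorname{sign}(i-d-\tfrac12)\binom{2d+1}{i}X^iY^{2d+1-i}.$$
Let $f$ have degree at most $d$. Then $Y^{d+1}$ annihilates $e^{h_j}f(j)$, and $X^{d+1}$ annihilates $e^{-h_j}f(j)$. Since $X+Y=1$, the operator $S_d$ multiplies $e^{sh_j}f(j)$ by $s$. As a polynomial in $E$ it has degree at most $2d+1$, and the absolute values of its coefficients sum to at most $(\coth a)^{2d+1}$.

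Use $S_d(E)$ at the points $j\le2k$ and $-S_d(E^{-1})$ at the points $j\ge2k+1$. For each $d\le k$ this gives a rational signed measure $\rho_{j,d}$ on $\{0,\dots,m\}$, of norm at most $(\coth a)^{2d+1}$, with
$$\sum_i\rho_{j,d}(i)e^{sh_i}f(i)=s\,e^{sh_j}f(j)\qquad(\deg f\le d).$$
Set $\rho_{j,-1}=0$ and
$$\pi_{j,j'}=\sum_{d=0}^k(\rho_{j,d}-\rho_{j,d-1})\otimes\rho_{j',k-d}.$$
Its norm is at most $2(k+1)(\coth a)^{2k+2}$.

Integrate $H(i,i')=e^{sh_i+th_{i'}}f(i)g(i')$ against $\pi_{j,j'}$, where $\deg f+\deg g\le k$. The terms with $d>\deg f$ vanish, and the others telescope to $st\,H(j,j')$.

Let $W_1$ be uniform on $\{0,\dots,m\}^2$, and put
$$\widetilde W_0=W_1+\tanh\theta\sum_{j,j'}W_1(j,j')\,\pi_{j,j'} .$$
The choice of $\theta$ makes $\widetilde W_0$ nonnegative and rational. For every such $H$,
$$\sum\widetilde W_0H=(1+st\tanh\theta)\sum W_1H .$$
Since $1+st\tanh\theta\propto e^{\theta st}$, normalizing $\widetilde W_0$ gives the required $W_0$. ∎

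### 4.2 The General Lower Bound

A *block with $\ell$ ports* is a ferromagnet with the following additional data:

- $\ell$ distinguished spins $p$, called ports;
- disjoint sets $Z_p\ni p$, called zones;
- an odd function $\sigma(x)\in\{\pm1\}$, called the phase.

Write $\xi=\sigma(x)x$. For every port $p$, we require the joint law of $\xi_p$ and $(\xi_i)_{i\notin Z_p}$ to be within $e^{-\ell^2}$, in total variation, of the product of its two marginals. Since $\sigma$ is odd, it is uniform and independent of $\xi$. Put $\mu_p=\mathbb E\xi_p$.

The next lemma is proved in Appendix B.

**Lemma 4.1 (Frozen Blocks).** For large $\ell$, blocks of the following kinds can be constructed, and their phases evaluated, in time polynomial in $\ell$.

- (i) For fixed $\beta\ge2$: all edges have coupling $\beta$, degrees are at most 4, ports have degree 3, and $\mu_p\ge1-65e^{-2\beta}$.
- (ii) For fixed $\gamma>0$: the width is at most $1+2\gamma$, the couplings at each port sum to at most $1+\gamma$, and $\mu_p\ge\mu(\gamma)>0$.

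*Proof of Theorem 2.2.* Let $\Phi$ be a Boolean formula of size at most $N$ in $N$ variables. Put $\chi=1$ if it is satisfiable and $\chi=0$ otherwise. We define a model with $J_{uv}=\chi\theta$ for two specified spins $u,v$. We then compute a $k$-table for it without knowing $\chi$.

**Step 1: a private circuit.** Let $D$ be a common denominator of the masses of $W_0$ and $W_1$. Fix maps $T_b:\{1,\dots,D\}\to\{\pm1\}^{2m}$ that send the uniform law to $W_b$.

A *secret* is a bit string $(b,\alpha,\alpha',\omega)$ with $b\in\{0,1\}$ and $\alpha,\alpha'\in\{0,1\}^N$. It is *accepted* if $\omega\in\{1,\dots,D\}$ and one of the following holds:

- $b=0$ and $\alpha=\alpha'=0$;
- $b=1$ and $\Phi(\alpha)$ is true.

There are $D$ accepted secrets with $b=0$. There are none with $b=1$ if $\chi=0$, and at least $2^ND$ if $\chi=1$.

Take $2m+2k+1$ parties, each holding a bit string, and let the secret be the XOR of these strings. Every party is to output the acceptance bit. Party $i\le2m$ is also to output the $i$th coordinate of $T_b(\omega)$. Apply Fact A.1, and unroll the protocol into one circuit of AND and NOT gates. Each gate belongs to a party whose view determines all of that gate's wires.

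For bits $e,f,g$, use the penalty $ef-2(e+f)g+3g$ for the gate $g=e\wedge f$, and the penalty $(e+g-1)^2$ for the gate $g=\neg e$. Each is zero if its gate is correct, and at least one otherwise. Let $U$ be the sum of these penalties, plus one minus the acceptance wire of party 1. The zeros of $U$ are the executions with an accepted secret. Every accepted secret contributes the same number of zeros.

**Step 2: a model of large width.** Introduce a spin $\sigma_i$ for each wire, a reference spin $\sigma_0$, and two more spins $\sigma_u,\sigma_v$. Let wire $i$ carry the bit $(1+\sigma_0\sigma_i)/2$. Then $U$ is a zero-field pairwise Hamiltonian, up to a constant.

Let $o_i$ be the wire carrying party $i$'s coordinate of $T_b(\omega)$. Let $\Lambda$ be the number of wires plus $N$. The *logical model* has weight
$$\exp\Big(-\Lambda U+a\sigma_u\sum_{i\le m}\sigma_{o_i}+a\sigma_v\sum_{m<i\le2m}\sigma_{o_i}+\chi\theta\sigma_u\sigma_v\Big).$$
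Configurations with $U>0$ have probability $O(2^{-N})$. If $\chi=1$, so do executions with $b=0$. Hence the logical model is within $O(2^{-N})$ in total variation of $\mathcal Q_\chi$, where $\mathcal Q_b$ is the following law:

1. Draw $(s,t,z,z')$ from $P_b$.
2. Draw a uniform accepted secret with first bit $b$ and $T_b(\omega)=(z,z')$.
3. Share it uniformly and run the protocol.
4. Draw $\sigma_0$ uniformly, set the wire spins accordingly, and put $\sigma_u=\sigma_0s$, $\sigma_v=\sigma_0t$.

The law $\mathcal Q_0$ can be sampled in polynomial time for every $\Phi$.

Define the *extended view* of a party as its view together with $s$ if $i\le m$, together with $t$ if $m<i\le2m$, and as its view alone otherwise. Any $k$ shares are uniform and independent of the secret. By Fact A.1, the conditional law of $k$ views given $(s,t,z,z')$ therefore depends only on those parties' outputs, and not on $b$. By Definition 2.1, when $\chi=1$,
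$$\sigma_0\text{ and any }k\text{ extended views have the same joint law under }\mathcal Q_0\text{ and }\mathcal Q_1. \tag{6}$$
Each logical spin is determined by $\sigma_0$ and one extended view. So is each interacting pair of logical spins other than $(\sigma_u,\sigma_v)$.

**Step 3: reducing the width.** Keep $u$ and $v$ as single spins, with $\xi_u=\xi_v=\mu_u=\mu_v=1$, and keep the coupling $\chi\theta$ between them. Replace every other logical spin by a block.

Split each coupling coming from $\Lambda U$ into equal parts of magnitude at most a constant $\kappa_0$. Call each part a *link* $e$, of strength $\kappa_e$. Each of the $2m$ couplings $a$ is a single link. The number of links is polynomial in $N$. Let $\ell$ be the larger of that number and $N$.

Realize each link by an edge $pp'$ between the corresponding blocks or single spins, using each port at most once. Give the edge the coupling $J_e$ defined by
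$$\tanh J_e=\frac{\tanh\kappa_e}{\mu_p\mu_{p'}}. \tag{7}$$
The resulting model has $n=\operatorname{poly}(N)$ spins. We check that it lies in the required class.

In case (i), put $\kappa_0=1$ and $A=\max\{a,1\}$, and use Lemma 4.1(i) with $\beta=A+3$. Then
$$\mu_p\mu_{p'}\ge1-130e^{-2\beta}\ge1-\tfrac12e^{-2A}\ge\frac{1+\tanh^2\kappa_e}{2}=\frac{\tanh\kappa_e}{\tanh2\kappa_e}.$$
So (7) has a solution with $|J_e|\le2|\kappa_e|$. Block spins have degree at most 4 and total coupling at most $5a+16$. The spins $u,v$ have degree at most $m+1$ and total coupling at most $2am+\theta$.

In case (ii), use Lemma 4.1(ii) with a rational $0<\gamma\le(\lambda-1)/2$. Choose $\kappa_0>0$ with $\tanh\kappa_0\le\mu(\gamma)^2\tanh\gamma$. If $|\kappa_e|\le\kappa_0$, then (7) has a solution with $|J_e|\le\min\{\gamma,C_\lambda|\kappa_e|\}$. With $c_\lambda=\min\{\kappa_0,1/(2C_\lambda)\}$, the width is at most $\lambda$.

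**Step 4: the correlations.** For a link $e=pp'$, let $\sigma_e$ be the product of its two logical spins, and let $\xi_e=\xi_p\xi_{p'}$. The model of Step 3 arises from independent uniform phases $\sigma$ and independent block configurations $\xi$ by tilting with
$$e^{\chi\theta\sigma_u\sigma_v}\prod_e(1+\sigma_e\xi_e\tanh J_e). \tag{8}$$
Fix a set $Q$ of at most $k$ spins. Then $x_Q=\sigma_Q\xi_Q$, where $\sigma_Q$ is the product of the corresponding phases. Call a link *near* if the zone of one of its ports meets $Q$. Zones are disjoint, so each element of $Q$ makes at most one link near.

Consider the untilted expectation of $x_Q$ times (8). For each port $p$ of a link that is not near, replace $\xi_p$ by an independent copy, one port at a time. All other variables of that block which appear in the expectation lie outside $Z_p$. So the total change is $O(\ell2^\ell e^{-\ell^2})$. By (7), the factor of such a link then averages to $1+\sigma_e\tanh\kappa_e$.

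The normalizing constant is treated in the same way, with $Q=\varnothing$, and it is at least $c^\ell$. Since $1+\sigma_e\tanh\kappa_e\propto e^{\kappa_e\sigma_e}$, we obtain
$$\mathbb Ex_Q=\mathbb E_{\text{logical}}F_Q(\sigma)+O(2^{-N}),\qquad F_Q(\sigma)=\sigma_Q\,\frac{\mathbb E_\xi\big[\xi_Q\prod_{e\text{ near}}(1+\sigma_e\xi_e\tanh J_e)\big]}{\prod_{e\text{ near}}(1+\sigma_e\tanh\kappa_e)} .$$

The function $F_Q$ is $O(1)$ and does not involve $\chi$. For each element of $Q$, it depends on one logical spin or on the two ends of one link. So it is a function of $\sigma_0$ and at most $k$ extended views. By Step 2 and (6), for either value of $\chi$,
$$\mathbb Ex_Q=\mathbb E_{\mathcal Q_0}F_Q+O(2^{-N}). \tag{9}$$

**Step 5: the reduction.** Suppose order $k$ is sufficient, with tolerance $n^{-C}$. The function $F_Q$ depends on $O(1)$ moments of $\xi$, including the $\mu_p$ in (7), and it is Lipschitz in them. These moments can be estimated by sampling one block (Fact A.2) and evaluating its phase. We can also sample $\mathcal Q_0$.

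By Hoeffding's inequality, polynomially many samples estimate all the numbers $\mathbb E_{\mathcal Q_0}F_Q$ within $n^{-C}/2$, with probability at least $0.99$. By (9), for large $N$ the estimates form a valid $k$-table.

Run the learner on this table, and declare $\Phi$ satisfiable if its estimate of $J_{uv}$ exceeds $\theta/2$. Since $\theta>2\varepsilon$, the answer is correct with probability at least $0.66$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$ [14]. ∎

## 5. Discussion

The linear dependence on the width found in [11] is necessary, and the dependence on the accuracy is $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ at fixed width above one. With bounded degree, correlations among about half as many spins as a neighborhood contains always suffice, and at low temperature they are needed.

Several cases are not settled here. For $\Delta\equiv3\pmod4$, (1) leaves two candidate values. We do not know the constant in (2), the behavior at $\lambda=1$, or the critical width for a fixed finite degree. The lower bounds also apply to classes with external fields, but the algorithms were analyzed only in zero field. Finally, our tables have arbitrary errors within the tolerance. The lower bounds do not address algorithms that exploit the particular fluctuations of empirical averages.

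## Appendix A. Auxiliary Results

**Fact A.1 (Private Computation [1]).** Fix a number of parties greater than $2k$. Given a Boolean circuit mapping their inputs to their individual outputs, one can construct in polynomial time a protocol that always computes these outputs. Each party applies Boolean circuits to its *view*, which consists of its input, its uniform random bits and the messages it receives. When all parties follow the protocol, the joint law of any $k$ views depends only on the inputs and outputs of those $k$ parties. (The protocol is run over a field of characteristic two, so its random field elements are uniform bit strings.)

**Fact A.2 (Sampling Ferromagnets [17]).** A zero-field ferromagnet can be sampled within total variation distance $\delta$ in time polynomial in its size and $1/\delta$.

**Fact A.3 (Edwards–Sokal Coupling [7]).** A ferromagnet whose edges all have coupling $\beta$ can be coupled with a random set of open edges, so that the spins are constant on open components. Given the states of all other edges, an edge is closed with probability at most $2e^{-2\beta}$.

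**Fact A.4 (Gordan's Alternative).** For a real matrix $A$, either $Ax=0$ has a nonzero solution $x\ge0$, or there is a $y$ for which every entry of $A^\top y$ is positive.

**Fact A.5 (Padé Remainder [6]).** The polynomial $p_r(z)=\sum_{i\le r}\binom ri\binom{2r}{i}^{-1}z^i/i!$ converges to $e^{z/2}$ uniformly on compact sets, and
$$p_r(z)-e^zp_r(-z)=\frac{(-1)^{r+1}z^{2r+1}}{(2r)!}\int_0^1t^r(1-t)^re^{zt}\,dt .$$

## Appendix B. Frozen Blocks

In both constructions, $R=2\ell^2$.

*Proof of Lemma 4.1(i).* Take the $L\times L$ grid with free boundary, where $L=4R(\ell+1)$. Distances and diameters are in the maximum norm. The ports are the sites $(4Ri,1)$, $1\le i\le\ell$, on the bottom side. The zone of a port consists of the sites at distance less than $2R$ from it.

Call a connected set a *sea* if it meets every connected set of diameter at least $2R$. A sea meets the top and bottom rows, so any two seas intersect. Let $\sigma(x)$ be the value of $x$ on a monochromatic sea if there is one, and $x_{(1,1)}$ otherwise. This function is odd. It can be evaluated by checking each monochromatic component.

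Take two independent samples, with open edges as in Fact A.3. Call an edge *bad* if it is closed in either sample, and *good* otherwise. Any $j$ given edges are all bad with probability at most $\delta^j$, where $\delta=4e^{-2\beta}$. Note that $3\delta\le1/e$.

Cut the grid into horizontal strips of $R$ rows, and also into vertical strips of $R$ columns. If a strip has no lengthwise crossing by good edges, then a dual path traverses it across at least $R$ edges, all of them bad. The probability that this happens in some strip is at most
$$2L^2\sum_{j\ge R}(3\delta)^j\le e^{-\ell^2}.$$
Otherwise the crossings form a connected set. This set is a sea, because a connected set of diameter at least $2R$ traverses some strip in the short direction. Both samples are constant on it. So, with probability at least $1-e^{-\ell^2}$, the pair $(\xi,\xi')$ lies in the set $\mathcal E$ of pairs that equal $+1$ on a common sea.

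The law of $(\xi,\xi')$ is the product Ising measure conditioned on both phases being $+1$. For a port $p$, exchange $\xi$ and $\xi'$ on the component of $\{\xi\ne\xi'\}$ containing $p$, if there is one. This is an involution of $\mathcal E$. It preserves the product weight, since the two samples agree at all sites adjacent to the component. The component avoids a sea, so it lies in $Z_p$.

Consequently, on $\mathcal E$, replacing $\xi_p$ by $\xi_p'$ does not change its joint law with $(\xi_i)_{i\notin Z_p}$. This proves the total variation bound.

Finally, suppose all the crossings exist and $\xi_p=-1$. Then the good component of $p$ lies in $Z_p$. It is cut off by a dual path across bad edges, with both ends on the bottom side. There are at most $j3^j$ such paths of length $j$, and $\sum_{j\ge1}j(3\delta)^j\le8\delta$. Hence, for large $\ell$,
$$\mu_p\ge1-16\delta-2e^{-\ell^2}\ge1-65e^{-2\beta}.\qquad∎$$

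*Proof of Lemma 4.1(ii).* Let $\beta=1+\gamma$, $g=\ell^3$, $M=2\ell^{16}+1$ and $L=(2R+1)\ell$. Take a row of $L$ cliques, each with $M$ spins and couplings $\beta/M$. Join each two consecutive cliques by $g$ edges of coupling $\gamma$, with all joining edges disjoint.

The zones are consecutive runs of $2R+1$ cliques. The port of a zone is a spin of its middle clique that lies on no joining edge. The phase is the majority sign in the first clique. The bounds on the couplings are immediate.

By the Gaussian integral identity, an isolated clique can be generated in two steps. First draw $\phi$ with density proportional to $\exp\{-M(\phi^2/(2\beta)-\log\cosh\phi)\}$. Then draw independent spins with mean $Y=\tanh\phi$. Since $\beta>1$, the function $\phi^2/(2\beta)-\log\cosh\phi$ has exactly two minima, both nondegenerate, and it grows quadratically. So for some $y_*\in(0,1)$, the modulus $|Y|$ lies in
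$$I=[\,y_*-M^{-1/4},\ y_*+M^{-1/4}\,]$$
except with probability $e^{-c\sqrt M}$.

In the block, the product law of $(Y_1,\dots,Y_L)$ is tilted by $\prod_l\psi(Y_l,Y_{l+1})$, where
$$\psi(y,y')=(1+yy'\tanh\gamma)^g .$$
Given the $Y_l$, the unjoined spins and the joined pairs are independent. The law of each depends only on the $Y_l$ of its own cliques. We use three estimates.

- The tilt changes probabilities by a factor of at most $C^{gL}$, and $gL=O(\ell^6)=o(\sqrt M)$. So all the $|Y_l|$ lie in $I$, except with probability $e^{-c\sqrt M}$.
- Given such moduli, the signs of the products $Y_lY_{l+1}$ are independent. Each is negative with probability at most $e^{-cg}$.
- Given such moduli, the phase equals the sign of $Y_1$ except with probability $e^{-cM}$, by Hoeffding's inequality.

Thus $\xi$ is within $e^{-c\ell^3}$ in total variation of the spin configuration conditioned on $Y_l\in I$ for all $l$. In particular, $\mu_p\ge y_*/2$.

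Under this conditioning, $(Y_l)$ is a Markov chain in either direction. On $I\times I$, the oscillation of $\log\psi$ is $O(gM^{-1/4})=o(1)$. So for large $\ell$, the transition laws from any two states are within $1/e$ in total variation.

By Dobrushin's contraction bound, changing $Y_l$ changes the conditional law of $(Y_i)_{|i-l|\ge R}$ by at most $2e^{-R}$. Take $l$ to be the clique of the port $p$. Given all the $Y_i$, the spin $\xi_p$ is independent of the spins outside $Z_p$. Its law depends only on $Y_l$, and theirs depends only on $(Y_i)_{|i-l|\ge R}$. The required distance from independence is therefore at most
$$2e^{-R}+3e^{-c\ell^3}\le e^{-\ell^2}.\qquad∎$$
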